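\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homs}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Add}{Add}
\newcommand{\colim}{\varinjlim}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
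\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\title{Cartier duality and local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an affine commutative group scheme over an arbitrary ring $R$. We prove that $G$ is Cartier reflexive with ind-finite dual if and only if $G$ is flat and its coordinate ring is a union of finitely generated subrepresentations. Among these groups, the flat Mittag-Leffler groups of Arinkin and Mundinger are exactly those whose dual is a colimit of finite schemes along closed embeddings. For the whole class we prove the Fourier-Mukai equivalence between $[G/H^\vee]$ and $[H/G^\vee]$, with no Noetherian or finite type hypothesis. We also construct a nontrivial flat $G$ whose Cartier dual is trivial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extended abstract}

Over a field, an affine commutative group scheme $G$ can be recovered from its group of characters $G^\vee=\Homs(G,\Gm)$, and $G^\vee$ is a filtered union of finite schemes \cite{Car62}. Over a ring, duality is classical for finite locally free groups, and it was extended to projective coordinate rings in \cite{ASS07}. Building on Drinfeld's approach to linear duality, Arinkin and Mundinger \cite{AM25} proved it for flat Mittag-Leffler coordinate rings. Over a Noetherian ring with a dualizing complex, they also obtained a version in families of the affine part of Laumon's Fourier transform \cite{Lau96}. Later work includes an extension of their results designed for Hitchin systems \cite{DFP26}, duality for vector bundles and their gerbes \cite{RC25}, and duality for proper flat groups \cite{DN26}.

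These results give sufficient conditions for duality. The purpose of this paper is to find a condition that is also necessary. It turns out to be flatness together with local finiteness of the regular representation. Local finiteness is automatic for flat groups over a Noetherian ring \cite{Ser68}. It can fail over other rings, and the characters may then carry no information about $G$ at all.

The link between local finiteness and duality is a functional equation, a multilinear Cayley-Hamilton identity for translation operators. We call its solutions \emph{recurrent} functions. An argument borrowed from the truncated moment problem shows that a recurrent function on a flat group is a linear combination of the coefficients of a character defined over a finite algebra. This gives duality. In the other direction, a reflexive group with ind-finite dual is covered by a monoid of triangular matrices. This forces every function to be recurrent, and the resulting identities also force flatness.

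\subsection{Summary of main results}

Let $R$ be any commutative ring, and let $G=\Spec A$ be an affine commutative group scheme over $R$. We call $G$ \emph{reflexive} if $G\to G^{\vee\vee}$ is an isomorphism. We call a flat $G$ \emph{locally finite} if every element of $A$ lies in a finitely generated submodule $M$ with $\Delta M\subset A\otimes M$.

A functor on $R$-algebras is \emph{ind-finite} if it is a filtered colimit $\colim\Spec B_\alpha$ of finite $R$-schemes. The transition maps are arbitrary; if they can be taken to be closed embeddings, the functor is an \emph{ind-finite ind-scheme}. An ind-finite functor is \emph{coflat} if $L\mapsto\colim\Hom_R(B_\alpha,L)$ is exact on $R$-modules.

\begin{theoremalpha}\label{A}
(Propositions \ref{antiequivalence} and \ref{strict}, Theorem \ref{converse})
For an affine commutative group scheme $G$ over $R$, the following are equivalent:
\begin{enumerate}
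\item $G$ is reflexive and $G^\vee$ is ind-finite;
\item $G$ is flat and locally finite.
\end{enumerate}
Cartier duality is an antiequivalence between these groups and coflat ind-finite commutative groups. Such a group $G$ is flat Mittag-Leffler if and only if $G^\vee$ is an ind-finite ind-scheme.
\end{theoremalpha}

This extends \cite[Theorem A]{AM25} and supplies its converse: a reflexive affine group whose dual is an ind-finite ind-scheme must be flat Mittag-Leffler. Note that (1) assumes neither flatness nor coflatness.

The Fourier-Mukai equivalences hold in the same generality.

\begin{theoremalpha}\label{B}
(Theorems \ref{motives} and \ref{classifying})
Let $G$ and $H$ be flat and locally finite over $R$. For any bilinear pairing $G^\vee\times H^\vee\to\Gm$ there is an equivalence of $\infty$-categories
\[\QCoh([G/H^\vee])\simeq\QCoh([H/G^\vee]).\]
The Fourier-Mukai transform $\Phi_G:\QCoh(G)\to\QCoh(BG^\vee)$ is a symmetric monoidal equivalence from convolution to tensor product.
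\end{theoremalpha}

Even for flat Mittag-Leffler groups, this removes the Noetherian, dualizing complex and finite type hypotheses from \cite[Theorems B and C]{AM25}. We keep the strategy of that paper and of \cite{Lau96}, which is to describe both sides by a smash product, but we do not use ind-coherent sheaves.

For flat groups, a mild condition on $R$ makes ind-finiteness a consequence of reflexivity. It holds whenever $R$ has finite Krull dimension.

\begin{theoremalpha}\label{C}
(Theorem \ref{acc}, Corollary \ref{all three})
Suppose that $R$ satisfies the ascending chain condition on prime ideals, and that $G$ is flat. The following are equivalent:
\begin{enumerate}
\item $G$ is reflexive;
\item $G$ is locally finite;
\item $\Phi_{G_T}$ is an equivalence for every $R$-algebra $T$.
\end{enumerate}
\end{theoremalpha}

One might hope that all flat groups are locally finite. This depends on the base.

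\begin{theoremalpha}\label{D}
(Theorem \ref{scattered}, Example \ref{phantom}, Corollary \ref{prufer})
\begin{enumerate}
\item If no local ring $R_\m$ has a chain of finitely generated ideals of order type $\mathbb Q$, then every flat $G$ over $R$ is locally finite.
\item Over a Pr\"ufer domain, every flat $G$ is locally finite if and only if no nonzero prime ideal is idempotent.
\item Over $\OO_{\mathbb C_p}/p$ there is a nontrivial flat $G$ with $G^\vee$ trivial.
\end{enumerate}
\end{theoremalpha}

In particular, the flat group over $\mathbb C[t]$ that is shown in \cite[\S3.1]{AM25} to have no dual ind-scheme is covered by Theorems \ref{A} and \ref{B}.

The chain condition cannot be dropped from Theorem \ref{C}: Example \ref{limit} gives a flat reflexive group whose dual is not ind-finite. We do not classify such groups. We also do not treat the duality between $G^\vee$ and $BG$.

\subsection{Conventions}

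Algebras are commutative unless called associative, and unadorned tensor products are underived and taken over $R$. Throughout, $G=\Spec A$ is an affine commutative group scheme, written multiplicatively. Thus $G^\vee(T)$ is the set of grouplike elements of $A\otimes T$. For $g\in A\otimes T$ and linear maps $\lambda:T\to L$ and $\phi:A\to L$, we abbreviate $(1\otimes\lambda)g$ to $\lambda(g)$ and $(\phi\otimes1)g$ to $\phi(g)$.

If $A$ is flat, we fix by Lazard's theorem a presentation $A=\colim F$ as a filtered colimit of finite free modules. To \emph{enlarge $F$} is to pass to a later term.

\section{Local finiteness}

\subsection{Recurrent functions}

We regard an element of $A^{\otimes n}\otimes L$ as a function of $\gamma_1,\dots,\gamma_n\in G(T)$ with values in $T\otimes L$, natural in $T$. Translation is denoted $(\tau_\gamma f)(\gamma_0)=f(\gamma_0\gamma)$. For $I\subset[r]=\{1,\dots,r\}$, put $\gamma_I=\prod_{i\in I}\gamma_i$.

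\begin{definition}
An element $a\in A$ is \emph{recurrent of order $r$} if there are functions $c_I$ of the variables $\gamma_i$, $i\in[r]\setminus I$, such that
\begin{equation}\label{recurrence}
a(\gamma_0\gamma_{[r]})=\sum_{I\subsetneq[r]}c_I\cdot a(\gamma_0\gamma_I).
\end{equation}
It is \emph{recurrent} if this holds for some $r$.
\end{definition}

Substituting $\gamma_0\gamma_{r+1}$ for $\gamma_0$ shows that the order can always be increased.

\begin{lemma}\label{local}
Let $R\to R_j$ be flat ring maps that are jointly surjective on spectra. If $a$ is recurrent over every $R_j$, then $a$ is recurrent.
\end{lemma}
\begin{proof}
The right side of \eqref{recurrence} is a linear map in $(c_I)$. Let $\mathfrak a_r$ be the annihilator of the class of the left side in the cokernel of this map. These ideals increase with $r$, by the substitution above, and they commute with flat base change. Their union generates the unit ideal in each $R_j$, so it is the unit ideal.
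\end{proof}

\begin{lemma}\label{CH}
Let $\phi_1,\dots,\phi_r$ be commuting endomorphisms of a module over a ring $T$. Let $m_1,\dots,m_r$ be elements with $\phi_im_i=\sum_jc_{ij}m_j$, where $c_{ij}\in T$. Then every $m_j$ is killed by
\[\sum_{I\subset[r]}\det(-c_{ij})_{i,j\notin I}\prod_{i\in I}\phi_i.\]
\end{lemma}
\begin{proof}
This is the determinant of the matrix $(\delta_{ij}\phi_i-c_{ij})$. The matrix has commuting entries and kills the column $(m_j)$. Multiply by its adjugate.
\end{proof}

\subsection{Characters of a flat group}

In this subsection $A$ is flat. Then $A\otimes-$ preserves finite limits, and hence so does $G^\vee$. In particular, $G^\vee(T')=G^\vee(T)\cap(A\otimes T')$ for a subalgebra $T'\subset T$. For a submodule $E\subset T$, let $E^n$ be the span of the products of $n$ elements of $E$.

\begin{lemma}\label{coefficients}
Let $g\in G^\vee(T)$, let $N\subset T$ be an $R$-submodule with $g\in A\otimes N$, and let $d\geq0$. There is a finitely generated submodule $E\subset T$ such that $g\in A\otimes E$ and $E^n\subset N$ for $0\leq n\leq d$.
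\end{lemma}
\begin{proof}
The tensor power $g^{\otimes n}\in A^{\otimes n}\otimes T$ is an iterated coproduct of $g$, so it vanishes in $A^{\otimes n}\otimes T/N$. Lift $g$ to $\tilde g\in F\otimes T$. After enlarging $F$, the element $\tilde g^{\otimes n}$ vanishes in $F^{\otimes n}\otimes T/N$ for $n\leq d$. Let $E$ be the span of the coordinates of $\tilde g$.
\end{proof}

Let $\mathcal J$ be the category of finite $R$-schemes $\Spec B$ equipped with a point $g\in G^\vee(B)$. It is essentially small and has finite coproducts. Given two algebra maps out of $B$ that agree on $g$, the point $g$ is defined over their equalizer, and hence over a finite subalgebra of it. So $\mathcal J$ is filtered. For each $R$-module $L$ we have a map
\begin{equation}\label{dist}
\colim_{\mathcal J}\Hom_R(B,L)\to A\otimes L,\qquad\lambda\mapsto\lambda(g).
\end{equation}

\begin{lemma}\label{injective}
The map \eqref{dist} is injective.
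\end{lemma}
\begin{proof}
Suppose that $\lambda(g)=0$ and that $B$ is spanned by $r$ elements. Apply Lemma \ref{coefficients} with $N=\ker\lambda$ and $d=r$. Lemma \ref{CH}, applied to multiplication by $r$ elements of $E$, gives $E^r\subset\sum_{n<r}E^n$. Thus $B'=\sum_{n<r}E^n$ is a finite subalgebra. The point $g$ is defined over $B'$, and $\lambda(B')=0$.
\end{proof}

The next proof adapts the flat extension theorem of Curto and Fialkow \cite{CF96}, in the form with commuting multiplication operators given by Laurent and Mourrain \cite{LM09}.

\begin{proposition}\label{moment}
If $a$ is recurrent, then $a=\lambda(g)$ for some $(B,g)\in\mathcal J$ and some linear map $\lambda:B\to R$.
\end{proposition}
\begin{proof}
Let $r\geq2$ be an order of recurrence, and put $a_n=a(\gamma_1\cdots\gamma_n)\in A^{\otimes n}$. These tensors are symmetric. For $n\geq0$ they satisfy
\begin{gather}
a_{r+n}=\sum_{I\subsetneq[r]}c_I\otimes a_{|I|+n},\label{m1}\\
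a_{2+n}=(\Delta\otimes1)a_{1+n},\qquad a_n=(\epsilon\otimes1)a_{1+n},\label{m2}
\end{gather}
where $c_I$ occupies the slots in $[r]\setminus I$. Lift the $c_I$, and the $a_n$ with $n\leq2r$, to tensor powers of $F$. After enlarging $F$ we may assume that the lifts $\tilde a_n$ are symmetric and that, for $n\leq r$, the three identities hold for the lifts in $F^{\otimes(r+n)}$, in $A\otimes A\otimes F^{\otimes n}$, and in $F^{\otimes n}$, respectively.

Let $S=\Sym F^\vee$, filtered by degree. The $\tilde a_n$ define a linear map $\lambda:S_{\leq2r}\to R$. Let $B$ be the quotient of $S_{\leq r}$ by the radical of the form $\langle f,h\rangle=\lambda(fh)$. By \eqref{m1}, the map $S_{\leq r-1}\to B$ is surjective. For $y\in F^\vee$ and $f,h\in S_{\leq r-1}$ we have
\[\langle yf,h\rangle=\langle f,yh\rangle.\]
Hence $f\mapsto yf$ descends to a self-adjoint endomorphism $m_y$ of $B$. These endomorphisms commute, because
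\[\langle m_ym_{y'}f,h\rangle=\langle y'f,yh\rangle=\lambda(yy'fh)\]
is symmetric in $y$ and $y'$. So $B$ is a cyclic $S$-module generated by $1$. In other words, it is a finite quotient algebra of $S$, and the quotient map extends the given map $S_{\leq r}\to B$.

Let $g\in A\otimes B$ be the image of the canonical element of $F\otimes F^\vee$. The form $\lambda=\langle-,1\rangle$ is defined on $B$, and $\lambda(g)=a$. Pairing with products of at most $r$ linear forms gives an injection $B\to\bigoplus_{n\leq r}F^{\otimes n}$, which stays injective after tensoring with $A\otimes A$. It takes $1$, $g$ and $g\otimes g$ to the images of $(\tilde a_n)_n$, $(\tilde a_{1+n})_n$ and $(\tilde a_{2+n})_n$. By \eqref{m2}, $g$ is grouplike.
\end{proof}

\begin{theorem}\label{criterion}
For flat $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is locally finite;
\item every element of $A$ is recurrent;
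\item the map \eqref{dist} is surjective for $L=R$.
\end{enumerate}
If they hold, then \eqref{dist} is bijective for all $L$, and $G^\vee=\colim_{\mathcal J}\Spec B$ is ind-finite and coflat.
\end{theorem}
\begin{proof}
Suppose that $m_1,\dots,m_r$ span a subrepresentation, so that $\tau_\gamma m_i=\sum_jc_{ij}(\gamma)m_j$ with $c_{ij}\in A$. Lemma \ref{CH}, with $\phi_i=\tau_{\gamma_i}$ and coefficients $c_{ij}(\gamma_i)$, gives \eqref{recurrence} for every element of their span. Thus (1) implies (2). Proposition \ref{moment} shows that (2) implies (3). The element $\lambda(g)$ lies in $\{\lambda(bg):b\in B\}$, which is a finitely generated subrepresentation because $\Delta g=g\otimes g$. Thus (3) implies (1).

Assume (3). By naturality in $L$, the image of \eqref{dist} contains all pure tensors, so \eqref{dist} is bijective by Lemma \ref{injective}. Since $A\otimes L=\colim\Hom_R(F^\vee,L)$, this says that
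\begin{equation}\label{pro}
\{F^\vee\}\cong\{B\}_{\mathcal J}\quad\text{as pro-$R$-modules.}
\end{equation}
Taking tensor squares gives $\colim\Hom_R(B\otimes B,L)\cong A\otimes A\otimes L$.

Now let $x\in G^\vee(T)$ and write $x=\lambda(g)$ with $\lambda:B\to T$ linear. Then $\lambda(1)=\epsilon(x)=1$. The bilinear map $\lambda(bb')-\lambda(b)\lambda(b')$ corresponds to $\Delta x-x\otimes x=0$, so $\lambda$ becomes an algebra map at a later stage of $\mathcal J$. Hence $\colim_{\mathcal J}\Spec B\to G^\vee$ is surjective. It is injective by Lemma \ref{injective}. Coflatness follows from \eqref{dist} and the flatness of $A$.
\end{proof}

\begin{corollary}\label{functions}
If $G$ is flat and locally finite, then every natural map $G^\vee(T)\to L\otimes T$ has the form $x\mapsto\phi(x)$ for a unique linear map $\phi:A\to L$.
\end{corollary}
\begin{proof}
By \eqref{pro}, $\varprojlim B\otimes L=\varprojlim F^\vee\otimes L=\Hom_R(A,L)$.
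\end{proof}

Flat locally finite groups are stable under base change and finite products. So the corollary also describes functions of several characters.

\section{0-duality}

\subsection{The antiequivalence}

With \eqref{pro} available, the linear duality argument of \cite[\S\S2--3]{AM25} applies.

\begin{proposition}\label{antiequivalence}
A flat locally finite group is reflexive. Cartier duality is an antiequivalence between such groups and coflat ind-finite commutative groups.
\end{proposition}
\begin{proof}
By Corollary \ref{functions}, a function on $G_T^\vee$ is given by a unique linear map $\phi:A\to T$. The same corollary for $G\times G$ shows that the function is a character exactly when $\phi$ is an algebra map. So $G$ is reflexive, and consequently $G^\vee\to G^{\vee\vee\vee}$ is also an isomorphism.

Conversely, let $Y=\colim\Spec B_\alpha$ be a coflat ind-finite commutative group. The functor $\colim\Hom_R(B_\alpha,-)$ is exact and preserves direct sums, so it is $A\otimes-$ for a flat module $A$. Thus $\{B_\alpha\}\cong\{F^\vee\}$. The duality between $A$ and $\{F^\vee\}$ respects tensor products, so the Hopf algebra structure on the pro-module $\{B_\alpha\}$ makes $A$ a commutative and cocommutative Hopf algebra. As in the proof of Theorem \ref{criterion}, the elements of $A\otimes T$ represented by algebra maps $B_\alpha\to T$ are exactly the grouplike ones. Hence $Y=(\Spec A)^\vee$, and $\Spec A$ satisfies Theorem \ref{criterion}(3).
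\end{proof}

\begin{proposition}\label{strict}
A group $G$ is flat Mittag-Leffler if and only if it is flat and locally finite and $G^\vee$ is an ind-finite ind-scheme.
\end{proposition}
\begin{proof}
By \cite[Theorem A]{AM25}, a flat Mittag-Leffler group is reflexive and its dual is a coflat ind-finite ind-scheme. It is then locally finite by Proposition \ref{antiequivalence}. Conversely, under the stated conditions \eqref{pro} identifies $\{F^\vee\}$ with a system having surjective transition maps. This is equivalent to $A$ being Mittag-Leffler \cite[Theorem 2.3.1]{AM25}.
\end{proof}

\subsection{Reflexivity implies recurrence}

We no longer assume that $A$ is flat. A ring is \emph{absolutely integrally closed} if every monic polynomial over it splits into linear factors. Every ring $R$ has a faithfully flat extension $\bar R$ with this property. The local rings of $\bar R$ have it too, and they are henselian with algebraically closed residue field \cite[Tag 0DCK]{Stacks}.

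For $\chi\in A$, define an operator on module-valued functions of $\gamma_0$ by
\[(\partial_\chi f)(\gamma_0,\gamma)=f(\gamma_0\gamma)-\chi(\gamma)f(\gamma_0).\]
Each application introduces a new variable. These operators commute, up to renaming the new variables.

\begin{proposition}\label{triangular}
Let $(R,\m,k)$ be an absolutely integrally closed local ring. Suppose that $G$ is reflexive and $G^\vee$ is ind-finite. For every $a\in A$ there are $\chi_1,\dots,\chi_r\in A$, each grouplike modulo $\m$, such that
\[\partial_{\chi_1}\cdots\partial_{\chi_r}a=0.\]
In particular, $a$ is recurrent.
\end{proposition}
\begin{proof}
Write $G^\vee=\colim\Spec B_\alpha$. By reflexivity, a point of $G(T)$ is a family $u_\alpha\in B_\alpha\otimes T$ that respects the transition maps, the multiplication and the unit of $G^\vee$. Each of these conditions is a relation
\[\rho:\qquad\phi_0(u_{\alpha_0})=\phi_1(u_{\alpha_1})\cdots\phi_s(u_{\alpha_s}),\qquad0\leq s\leq2,\]
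with algebra maps $\phi_i:B_{\alpha_i}\to B_\rho$. In the three cases $B_\rho$ is $B_\alpha$, $B_\alpha\otimes B_\alpha$ and $R$, respectively, and $\bigotimes_iB_{\alpha_i}\to B_\rho$ is surjective.

\emph{Step 1: triangular covers.} Each $B_\alpha$ is a finite product of local algebras with residue field $k$. Each factor is generated by finitely many elements $b_i$ of its maximal ideal. Each $b_i$ is killed by a monic polynomial $f_i$ with all roots in $\m$, since the other linear factors take invertible values at $b_i$ and can be discarded. Cover the factor by $\bigotimes_iR[x_i]/(f_i)$, and let $P_\alpha\to B_\alpha$ be the product of these covers. Then $P_\alpha$ is finite free, it acts on itself by triangular matrices in a suitable basis, and every $R$-algebra map $P_\alpha\to k$ factors through $B_\alpha$.

\emph{Step 2: a monoid covering $G$.} For a relation $\rho$, put $P_\rho=\bigotimes_{i=0}^sP_{\alpha_i}$, which surjects onto $B_\rho$. For a family $v_\alpha\in P_\alpha\otimes T$, put
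\[p_\rho(v)=v_{\alpha_0}\otimes1\otimes\dots\otimes1,\qquad q_\rho(v)=1\otimes v_{\alpha_1}\otimes\dots\otimes v_{\alpha_s}.\]
Lift the universal point in $G(A)$ to a family $v^0_\alpha\in P_\alpha\otimes A$. For each $\rho$ we can write
\[p_\rho(v^0)-q_\rho(v^0)=\sum_je_{\rho j}w^0_{\rho j},\]
a finite sum with $e_{\rho j}\in\ker(P_\rho\to B_\rho)$ and $w^0_{\rho j}\in P_\rho\otimes A$.

Let $\mathcal M(T)$ be the set of families $v_\alpha\in P_\alpha\otimes T$, $w_{\rho j}\in P_\rho\otimes T$ satisfying $p_\rho(v)-q_\rho(v)=\sum_je_{\rho j}w_{\rho j}$ for all $\rho$. Then $\mathcal M$ is an affine scheme. Multiply two of its points by multiplying the $v_\alpha$ and the matrices
\[\begin{pmatrix}p_\rho(v)&w_{\rho j}\\0&q_\rho(v)\end{pmatrix}.\]
The identity $pp'-qq'=p(p'-q')+(p-q)q'$ shows that this makes $\mathcal M$ a monoid. Projecting $v_\alpha$ to $B_\alpha\otimes T$ defines a homomorphism $\pi:\mathcal M\to G$. The point $(v^0,w^0)$ defines a morphism of schemes $\sigma:G\to\mathcal M$ with $\pi\sigma=\mathrm{id}$.

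\emph{Step 3: the identity.} The monoid acts on each $P_\alpha$, and on $P_\rho^{\oplus2}$ for each pair $(\rho,j)$. The matrix coefficients of these representations generate $\OO(\mathcal M)$. The representations are triangular, and their diagonal entries are products of functions $\theta(v_\alpha)$ for algebra maps $\theta:P_\alpha\to R$. These two properties pass to direct sums and tensor products. So $\pi^*a$ is a matrix coefficient of an upper triangular representation on some $R^r$, with diagonal entries $\psi_1,\dots,\psi_r$ of this form. For any $m_1,\dots,m_r\in\mathcal M(T)$,
\[(m_1-\psi_1(m_1))\cdots(m_r-\psi_r(m_r))=0\quad\text{on }T^r.\]
Put $m_i=\sigma(\gamma_i)$, multiply by $\sigma(\gamma_0)$, and take the matrix coefficient. Since $\pi$ is a homomorphism, we obtain the required identity with $\chi_i=\sigma^*\psi_i$. Finally, each $\theta$ factors modulo $\m$ through $B_\alpha$. So $\theta(v^0_\alpha)$ reduces to a point of $G^\vee(k)$, and the same holds for $\chi_i$.
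\end{proof}

\subsection{Reflexivity implies flatness}

Let $\Add_s(L)\subset A^{\otimes s}\otimes L$ be the module of functions that are additive in each of their $s$ variables.

\begin{lemma}\label{additive}
If $G^\vee$ is ind-finite, then $\Add_s$ is left exact for every $s\geq0$.
\end{lemma}
\begin{proof}
The functor $\Add_0$ is the identity. Writing $R\oplus L$ for the square-zero extension, we have $\Add_1(L)=\ker(G^\vee(R\oplus L)\to G^\vee(R))$. This is left exact, because an ind-finite functor preserves finite limits. Now $\Add_{s-1}(L)$ is the kernel of a linear map out of $A^{\otimes(s-1)}\otimes L$. Applying $\Add_1$ to that map gives $\Add_s(L)=\Add_1(\Add_{s-1}(L))$, and we conclude by induction.
\end{proof}

\begin{theorem}\label{converse}
If $G$ is reflexive and $G^\vee$ is ind-finite, then $G$ is flat and locally finite.
\end{theorem}
\begin{proof}
The hypotheses are stable under base change. By Proposition \ref{triangular} for the local rings of $\bar R$, and Lemma \ref{local}, every element of $A$ is recurrent. By Theorem \ref{criterion}, it remains to prove flatness.

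Suppose that $L'\subset L$ and that $0\neq n\in\ker(A\otimes L'\to A\otimes L)$. Extend scalars to $\bar R$, and localize at a prime minimal over the annihilator of $n$. We may then assume that $(R,\m,k)$ is an absolutely integrally closed local ring, and that every finitely generated ideal in $\m$ has a power killing $n$.

Put $\Gamma=G^\vee(k)$. A finite $R$-scheme is a disjoint union of local schemes with residue field $k$, and a product of two such local schemes is again local. Specialization to closed points therefore defines a homomorphism from $G^\vee$ to the constant group $\Gamma$. By reflexivity, its dual is a homomorphism
\[\iota:\Spec R[\Gamma]\to G,\]
and $\iota^*\xi=[\xi]$ in $k[\Gamma]$ for $\xi\in\Gamma$. Translation through $\iota$ grades the module $A$ by $\Gamma$. Replacing $n$ by a nonzero component, we may assume that it is homogeneous, of weight $\xi$.

Write $n$ as a sum of pure tensors and apply Proposition \ref{triangular} to each. We obtain an identity $\partial_{\chi_1}\cdots\partial_{\chi_r}n=0$ in which every reduction $\bar\chi_i$ lies in $\Gamma$. Choose such an identity with $r$ minimal. We claim that $\bar\chi_i=\xi$ for all $i$; by symmetry, take $i=1$. The function $n'=\partial_{\chi_2}\cdots\partial_{\chi_r}n$ has weight $\xi$ in $\gamma_0$. Restricting $\gamma_1$ along $\iota$ gives
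\[([\xi]-\iota^*\chi_1)\otimes n'=0.\]
If $\bar\chi_1\neq\xi$, then the coefficient of $[\xi]$ in the first factor is a unit. So $n'=0$, contrary to minimality. This proves the claim.

Choose a finitely generated ideal $\mathfrak a\subset\m$ modulo which the $\chi_i$ are equal and grouplike. Replacing $n$ by a nonzero scalar multiple, we may assume that $\mathfrak an=0$. Let $\chi'\in A$ be inverse to the $\chi_i$ modulo $\mathfrak a$. For any function $h$ killed by $\mathfrak a$ we have
\[\partial_1(\chi'h)=\chi'(\gamma_0)\chi'(\gamma)\,\partial_{\chi_i}h,\]
where $\partial_1$ is the operator attached to $1\in A$. Hence $f=\chi'n$ is a nonzero element of the same kernel with $\partial_1^rf=0$.

Let $s$ be maximal with $\partial_1^sf\neq0$. This function is independent of $\gamma_0$. It is additive in each remaining variable, since
\[\tau_{\gamma\gamma'}-1=(\tau_\gamma-1)+(\tau_{\gamma'}-1)+(\tau_\gamma-1)(\tau_{\gamma'}-1).\]
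So it is a nonzero element of $\ker(\Add_s(L')\to\Add_s(L))$. This contradicts Lemma \ref{additive}.
\end{proof}

\subsection{A valuative criterion}

We now show that, for flat groups over many rings, reflexivity already makes the dual ind-finite. In this subsection $G$ is flat, and $V$ denotes an $R$-algebra that is a valuation ring, with fraction field $K$.

\begin{lemma}\label{valuative}
If $G^\vee(V)=G^\vee(K)$ for all $V$, then $G^\vee$ is ind-finite.
\end{lemma}
\begin{proof}
Let $g\in G^\vee(T)$. The valuations on $T$ that are bounded by $1$ on $R$ form a quasi-compact space in which the sets $\{|t|\leq1\}$ are open. An element bounded by $1$ for all of them is integral over $R$ \cite[\S\S2--3]{Hub93}.

By the hypothesis and flatness, for each such valuation there is a finitely generated submodule $E\subset T$ on which it is bounded by $1$, with $g\in A\otimes E$. Finitely many of these modules $E_i$ serve for all valuations. By flatness, $g\in A\otimes\bigcap_iE_i$, and this intersection consists of integral elements. So $g$ is defined over a finite subalgebra of $T$. Together with Lemma \ref{injective}, this gives $G^\vee=\colim_{\mathcal J}\Spec B$.
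\end{proof}

\begin{lemma}\label{rank one}
If $G$ is reflexive and $V$ has rank one, then $G^\vee(V)=G^\vee(K)$.
\end{lemma}
\begin{proof}
Extend the valuation to an algebraic closure of $K$. By flatness it is enough to treat the extension. So assume that $K$ is algebraically closed and that $R=V$; then $V$ is henselian. Put $\Lambda=G^\vee(K)/G^\vee(V)$, written additively.

For $g\in G^\vee(T)$, define $\kappa_g:\Spec T\to\Lambda$ as follows. It is zero on the special fiber. At a point $x$ of the generic fiber, it is the class of $g_x\in G^\vee(k(x))=G^\vee(K)$; this equality holds because the dual is ind-finite over a field. The function $\kappa_g$ is natural in $T$ and additive in $g$.

We claim that $\kappa_g$ is locally constant. Choose $N\subset T$ spanned by $r$ elements with $g\in A\otimes N$, and take $E$ as in Lemma \ref{coefficients} with $d=r$. For $y\in E$, lifts of $1,y,\dots,y^r$ to $V^r$ are linearly dependent. So $y$ satisfies a polynomial over $V$ having a unit coefficient. We may replace $T$ by $V[E]$, which is therefore quasi-finite. Since $V$ is henselian, $T=T_1\times T_2$, where $T_1$ is finite and $T_2$ has empty special fiber \cite[Tag 04GJ]{Stacks}. Every $K$-point of $\Spec T_1$ is a $V$-point, so $\kappa_g=0$ there. The algebra $T_2$ is finite over $K$, so its spectrum is discrete. This proves the claim.

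For $0\neq t\in V$, let $W_t=V+tV[\Lambda]\subset K[\Lambda]$. Define a character of $G^\vee$ over $W_t$ by sending $g$ to the function equal to $[\ell]$ on the locus $\kappa_g=\ell$. This makes sense because for $\ell\neq0$ that locus lies over $W_t\otimes K=K[\Lambda]$. By reflexivity, the character comes from an algebra map $\phi:A\to W_t$. By reflexivity over $K[\Lambda]$, the map $\phi$ is independent of $t$. Hence $\phi(A)\subset\bigcap_tW_t=V$. For $g\in G^\vee(K)$ with class $\ell$ we get $[\ell]=\phi(g)\in K$, so $\ell=0$.
\end{proof}

\begin{theorem}\label{acc}
If $R$ satisfies the ascending chain condition on prime ideals, then every flat reflexive $G$ is locally finite.
\end{theorem}
\begin{proof}
By Theorem \ref{converse} and Lemma \ref{valuative}, it suffices to rule out a point $g\in G^\vee(K)\setminus G^\vee(V)$. Localize $V$ at the prime minimal over the annihilator of the class of $g$ in $A\otimes K/V$. Then still $g\notin G^\vee(V)$, but $g\in G^\vee(V_\p)$ for every nonmaximal prime $\p$ of $V$. Since $V_\p/V\cong k(\p)/(V/\p)$, it follows that
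\begin{equation}\label{failure}
G^\vee(V/\p)\neq G^\vee(k(\p))\quad\text{for every nonmaximal }\p.
\end{equation}
If there is a largest nonmaximal prime, this contradicts Lemma \ref{rank one}.

Otherwise the maximal ideal of $V$ is the union of the nonmaximal primes. By the chain condition, some nonmaximal $\p$ has the same preimage $\mathfrak q\subset R$ as the maximal ideal. Then $V/\p$ is an algebra over the field $k(\mathfrak q)$. Over that field $G^\vee$ is ind-finite, and finite schemes satisfy the valuative criterion. This again contradicts \eqref{failure}.
\end{proof}

\section{Categorical 1-duality}

For a prestack $Z$ on ordinary $R$-algebras, $\QCoh(Z)$ is the limit of the derived $\infty$-categories $D(T)$ over all maps $\Spec T\to Z$. It takes colimits of prestacks to limits, and it is unchanged by fppf sheafification. For the stacks considered in \cite{AM25} this is the category used there, since the relevant derived products are classical \cite[\S5.1]{AM25}.

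\subsection{Integration along the dual}

Let $H=\Spec C$ be flat and locally finite. Write $\QCoh^\circ(Z)$ for the full subcategory of $\QCoh(Z)$ generated by $\OO_Z$ under colimits and shifts. Pullbacks preserve these subcategories.

\begin{lemma}\label{adjoint}
Let $p:H^\vee\times Z\to Z$ be the projection. The functor
\[p^*:\QCoh^\circ(Z)\to\QCoh^\circ(H^\vee\times Z)\]
has a left adjoint $p_\sharp$. It satisfies $p_\sharp\OO=C\otimes\OO_Z$ and commutes with base change in $Z$.
\end{lemma}
\begin{proof}
The universal grouplike element is a map $\OO\to p^*(C\otimes\OO_Z)$. We claim that for $\mathcal N\in\QCoh(Z)$ it induces an equivalence
\[\Map(C\otimes\OO_Z,\mathcal N)\to\Map(\OO,p^*\mathcal N)\]
of mapping spectra. Both sides are limits over affine schemes mapping to $Z$, so let $Z=\Spec T$. With the notation of \eqref{pro} for $H$, the map is
\[\varprojlim\,(F^\vee\otimes T)\otimes^L_T\mathcal N\to\varprojlim\,(B\otimes T)\otimes^L_T\mathcal N.\]
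It is an equivalence because $\{F^\vee\otimes T\}\to\{B\otimes T\}$ is an isomorphism of pro-$T$-modules.

The objects on which a left adjoint is defined are closed under colimits and shifts, so $p_\sharp$ exists. The base change transformation is a map of colimit-preserving functors. It is an equivalence on $\OO$, because the universal grouplike element is compatible with pullback. Hence it is an equivalence.
\end{proof}

\subsection{Affine 1-motives}

Let $G=\Spec A$ and $H=\Spec C$ be flat and locally finite, with a bilinear pairing $\langle-,-\rangle:G^\vee\times H^\vee\to\Gm$. By reflexivity, the pairing gives homomorphisms $H^\vee\to G$ and $G^\vee\to H$. By Corollary \ref{functions}, it also gives a linear form $u:A\otimes C\to R$, and the translation action of $H^\vee$ makes $A$ a $C$-module algebra.

The smash product $A\sharp C$ \cite{Swe69} has underlying module $A\otimes C$. It is universal among associative $R$-algebras with algebra maps $i$ from $A$ and $j$ from $C$ satisfying
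\[j(c)i(a)=\sum u(a_{(1)}\otimes c_{(1)})\,i(a_{(2)})j(c_{(2)}).\]
By the uniqueness in Corollary \ref{functions}, this relation is equivalent to
\begin{equation}\label{heisenberg}
j(y)i(x)=\langle x,y\rangle\,i(x)j(y)\quad\text{for all }T,\ x\in G^\vee(T),\ y\in H^\vee(T).
\end{equation}

\begin{proposition}\label{modules}
There is an equivalence $\QCoh([G/H^\vee])\simeq D(A\sharp C)$.
\end{proposition}
\begin{proof}
Let $q:G\to[G/H^\vee]$ be the quotient map, and let $Z_n=(H^\vee)^n\times G$ be the nerve of the action groupoid. Since $\QCoh^\circ(G)=\QCoh(G)$, and every term of a descent datum is pulled back from $G$, we have
\[\QCoh([G/H^\vee])=\Tot\QCoh^\circ(Z_\bullet).\]
The face maps $d_0:Z_{n+1}\to Z_n$ are projections with fiber $H^\vee$, and the squares that they form with maps $[m]\to[n]$ are cartesian. So Lemma \ref{adjoint} says that the functors $d_0^*$ have left adjoints satisfying the Beck-Chevalley condition. By \cite[Theorem 4.7.5.2]{HA}, it follows that $q^*$ has a left adjoint $q_\sharp$, and that $q^*q_\sharp\simeq d_{0\sharp}d_1^*$.

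The functor $q^*$ is conservative and preserves colimits. Hence $\mathcal P=q_\sharp\OO_G$ is a compact generator. Its endomorphism spectrum is $q^*\mathcal P=C\otimes A$, which is discrete and flat over $R$. A presentable stable category with a compact generator is the category of modules over its endomorphism ring \cite[Theorem 7.1.2.1]{HA}. So it remains to identify the ordinary ring $\End(\mathcal P)^{op}$.

Let $\mathcal F$ be the full subcategory of objects whose pullback to $G$ is an $R$-flat $A$-module $M$ in degree zero. The pullbacks of $M$ to the schemes $\Spec T\times G$ remain in degree zero. So $\mathcal F$ is the ordinary category of such modules equipped with natural $T$-linear actions of $H^\vee(T)$ on $M\otimes T$ satisfying
\[y(am)=(\tau_ya)\,y(m).\]
By Corollary \ref{functions} for $H$ and $H\times H$, a natural linear action is the same as a $C$-module structure, with $y\in C\otimes T$ acting by multiplication. By the same corollary for $G$, the displayed condition may be tested on characters $a=x$, where it reads \eqref{heisenberg}.

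Thus $\mathcal F$ is the category of $R$-flat $A\sharp C$-modules. Both $\mathcal P$ and the free module $A\sharp C$ belong to $\mathcal F$ and corepresent its forgetful functor. So they are isomorphic, and $\End(\mathcal P)^{op}=A\sharp C$.
\end{proof}

\begin{theorem}\label{motives}
There is an equivalence $\QCoh([G/H^\vee])\simeq\QCoh([H/G^\vee])$.
\end{theorem}
\begin{proof}
Exchanging $G$ and $H$ replaces \eqref{heisenberg} by $i(x)j(y)=\langle x,y\rangle j(y)i(x)$. Precomposing $j$ with the antipode of $C$ converts either relation into the other. So $A\sharp C\cong C\sharp A$, and Proposition \ref{modules} applies to both sides.
\end{proof}

\subsection{Representations of the dual}

For any flat $G$, the universal character defines a line bundle $\mathcal L$ on $G\times BG^\vee$. Put
\[\Phi_G=\mathrm{pr}_{2*}(\mathcal L\otimes\mathrm{pr}_1^*(-)):\QCoh(G)\to\QCoh(BG^\vee).\]
Since $\mathrm{pr}_2$ is affine and flat, $\Phi_G$ preserves colimits and commutes with the forgetful functors to $D(R)$. It sends an $R$-flat $A$-module to the same $R$-module, with each character acting by multiplication.

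\begin{theorem}\label{classifying}
If $G$ is flat and locally finite, then $\Phi_G$ is a symmetric monoidal equivalence from convolution to tensor product.
\end{theorem}
\begin{proof}
Apply the proof of Proposition \ref{modules} to the quotient of the trivial group by $G^\vee$. It shows that $\Phi_G$ takes $A$ to the compact generator $\mathcal P$ and induces an isomorphism of their endomorphism spectra. So $\Phi_G$ is an equivalence.

On $R$-flat $A$-modules, convolution is the tensor product over $R$, on which a character $x$ acts by $x\otimes x$. So $\Phi_G$ is symmetric monoidal on this ordinary category. Let $\mathcal F_0$ be its full subcategory of finite sums of convolution powers $A^{\otimes n}$, $n\geq0$. Let $\mathcal D$ be the category of additive presheaves of spectra on $\mathcal F_0$, with Day convolution. The inclusion of $\mathcal F_0$ extends to a colimit-preserving functor $\Psi:\mathcal D\to D(A)$, and both $\Psi$ and $\Phi_G\Psi$ are symmetric monoidal.

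The spectrum underlying $\Psi(\mathcal N)$ is $\mathcal N(A)$, as one checks on representable presheaves. Hence the counit for $\Psi$ and its right adjoint $N\mapsto\Map_A(-,N)$ is an equivalence. Thus $\Psi$ and $\Phi_G\Psi$ are symmetric monoidal localizations inverting the same maps. Their universal property \cite[Proposition 4.1.7.4]{HA} gives the monoidal structure on $\Phi_G$.
\end{proof}

\begin{corollary}\label{all three}
The three conditions of Theorem \ref{C} are equivalent.
\end{corollary}
\begin{proof}
Theorems \ref{acc} and \ref{classifying} give (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3). The $A\otimes T$-module structures on the $T$-module $T$ form the set $G(T)$. The lifts of $T$ to $\QCoh(BG_T^\vee)$ form the set $G^{\vee\vee}(T)$. The equivalence $\Phi_{G_T}$ induces a bijection between these sets, and this bijection is the biduality map.
\end{proof}

\section{Dependence on the base}

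\subsection{A sufficient condition}

Let $Q$ be the set of dyadic rationals in $[0,1]$. Call a module \emph{scattered} if it has no strictly increasing family $(N_q)_{q\in Q}$ of finitely generated submodules. Equivalently, it has no such chain of order type $\mathbb Q$.

\begin{lemma}\label{closure}
Quotients and extensions of scattered modules are scattered.
\end{lemma}
\begin{proof}
A chain $(N_q)$ in a quotient can be lifted inductively. Start with finitely generated lifts $\tilde N_0\subset\tilde N_1$. At the midpoint $s$ of consecutive indices $q<q'$ already treated, add to $\tilde N_q$ lifts in $\tilde N_{q'}$ of the generators of $N_s$. This proves the claim for quotients.

Suppose that $M'$ and $M/M'$ are scattered and that $(N_q)$ is a strict chain in $M$. Its image in $M/M'$ is constant on some interval $[q,q']$ with $q<q'$. The modules $N_s/N_q$ for $s\in[q,q']$ then form a strict chain in a quotient of $M'$, a contradiction.
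\end{proof}

\begin{theorem}\label{scattered}
If every local ring $R_\m$ is scattered as a module over itself, then every flat $G$ is locally finite.
\end{theorem}
\begin{proof}
By Lemma \ref{local} and Theorem \ref{criterion}, we may assume that $R$ is local. For finitely generated submodules of $A$, write $N\prec N'$ if $\Delta N\subset A\otimes N'$. The counit shows that this implies $N\subset N'$.

Suppose that $N\prec N'$. As in \cite{Ser68}, flatness and coassociativity show that $\Delta^{-1}(A\otimes N')$ is a subrepresentation, and it contains $N$. Choose a finitely generated submodule $N''$ of it with $\Delta N\subset A\otimes N''$. Then $N\prec N''\prec N'$.

Given $a\in A$, start with $N_0=Ra\prec N_1$ and interpolate repeatedly. This gives a family $(N_q)_{q\in Q}$ with $N_q\prec N_{q'}$ for $q<q'$. By Lemma \ref{closure}, $N_1$ is scattered, so $N_q=N_{q'}$ for some $q<q'$. This module is a finitely generated subrepresentation containing $a$.
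\end{proof}

The theorem applies, for instance, to rings with Noetherian local rings, including absolutely flat rings. By Noetherian approximation and base change, it also shows that a flat finitely presented $G$ over any ring is locally finite.

\subsection{Groups attached to idempotent ideals}

Let $J\subset R$ be a flat ideal with $J^2=J$, so that $J\otimes J\cong J$. We apply the construction $(-)_{!!}$ of almost ring theory \cite[\S2.2]{GR03} to $\Gm$. Put $e_n=z^n-1$ and
\[A_J=R\oplus\bigoplus_{n\neq0}Je_n\subset R[z^{\pm1}].\]
Since $\Delta e_n=e_n\otimes1+1\otimes e_n+e_n\otimes e_n$ and $J=J^2$, this is a flat Hopf subalgebra. Let $G_J=\Spec A_J$, and let $U$ be the complement of $\Spec R/J$ in $\Spec R$. For an algebra $T$, the module $T_*=\Hom_R(J,T)$ is a ring under $(fh)(jj')=f(j)h(j')$.

\begin{proposition}\label{almost}
The group $G_J^\vee(T)$ consists of the locally constant functions $\Spec T\to\ZZ$ that vanish outside $U_T$. The biduality map on $T$-points is the restriction map
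\[T_*^\times\to\Gamma(U_T,\OO)^\times.\]
If $R$ is a domain and $0\neq J\neq R$, then $G_J^\vee$ is not ind-finite.
\end{proposition}
\begin{proof}
An element $1+\sum y_ne_n$ of $A_J\otimes T$ is grouplike exactly when the $y_n$ are orthogonal idempotents of the nonunital ring $J\otimes T$. The kernel of $J\otimes T\to JT$ annihilates $J\otimes T$, so such families correspond bijectively to finite families of orthogonal idempotents in $JT$. This identifies $G_J^\vee$ with the stated subgroup of $\Gm^\vee=\ZZ$. A character of this subgroup is freely determined by its value on the section $1$ over $U_T$.

An algebra map $A_J\to T$ is the same as a multiplicative linear map from the augmentation ideal of $R[z^{\pm1}]$ to $T_*$. This in turn is an element of $T_*^\times$, and over $U_T$ it is the value of $z$. The formula for biduality follows.

Let $R$ be a domain with fraction field $K$, and $0\neq J\neq R$. If $G_J^\vee$ were ind-finite, the element $1\in\ZZ=G_J^\vee(K)$ would be defined over a finite subalgebra $B\subset K$. Then $JB=B$, which contradicts lying over.
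\end{proof}

\begin{example}\label{phantom}
Let $(V,\m)$ be a nondiscrete valuation ring of rank one, and let $0\neq t\in\m$. For instance, take $V=\OO_{\mathbb C_p}$ and $t=p$. Let $G$ be the base change of $G_\m$ to $V/t$. It is flat, and it is nontrivial because $\m/t\m\neq0$. But $U_{V/t}$ is empty, so $G^\vee$ is trivial.
\end{example}

\begin{example}\label{limit}
Let $(V,\m)$ be a valuation ring with value group $\bigoplus_{n\geq1}\ZZ$, ordered lexicographically. Let $t_n$ have valuation equal to the $n$-th basis vector. Then $\m=\bigcup_nt_nV$ is idempotent, and
\[V[t_{n+1}^{-1}]\subset t_n^{-1}V\subset V[t_n^{-1}].\]
Hence
\[T_*=\varprojlim\,t_n^{-1}V\otimes_VT=\varprojlim\,T[t_n^{-1}]=\Gamma(U_T,\OO).\]
So $G_\m$ is flat and reflexive, but its dual is not ind-finite and it is not locally finite. Together with Example \ref{phantom}, this shows that neither half of condition (1) in Theorem \ref{A} implies the other, even for flat groups.
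\end{example}

\begin{corollary}\label{prufer}
Over a Pr\"ufer domain $R$, every flat $G$ is locally finite if and only if no nonzero prime ideal of $R$ is idempotent.
\end{corollary}
\begin{proof}
All ideals of $R$ are flat. So a nonzero idempotent prime $\p$ gives a flat group $G_\p$, which is not locally finite by Proposition \ref{almost} and Theorem \ref{criterion}.

Conversely, suppose that some flat group is not locally finite. By Theorem \ref{scattered}, the value group of some $R_\m$ contains a chain of order type $Q$. Repeatedly bisect the index interval, each time keeping the half with the smaller difference of values. This gives positive values $\delta_n$ with $2\delta_{n+1}\leq\delta_n$. The elements having valuation at least $\delta_n$ for some $n$ form a nonzero idempotent prime $\p R_\m$. For every maximal ideal $\mathfrak n\supset\p$ we have $\p R_{\mathfrak n}=\p R_\p=\p R_\m$ inside the fraction field. Hence $\p^2=\p$.
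\end{proof}

\end{document}
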